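\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\tH}{\widetilde H}

\begin{document}

\title{Topology of dense random clique complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the clique complex of the random graph $G(n,p)$ when its dimension grows with $n$. For $p=1/2$ this is a uniformly random flag complex, of dimension about $2\log_2 n$. We prove that, with probability tending to one, it collapses to a subcomplex of dimension $(1+o(1))\log_2 n$ and is $(\log_2 n-O((\ln\ln n)^2))$-connected. Both bounds are asymptotically optimal, and each improves the classical bound by a factor of two. The results extend to all $p=n^{-o(1)}$ bounded away from $1$, and the first also covers independence complexes of sparse random graphs. As a consequence we find the asymptotic regularity and depth of the edge ideal of almost every graph, over every field.
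\end{abstract}

\section{Introduction}

Random simplicial complexes give a precise meaning to the question of what a typical space looks like. One of the basic models, introduced by Kahle \cite{K09}, is the random clique complex $X=X(n,p)$. One joins each pair of the vertices $1,\dots,n$ by an edge, independently with probability $p$, and takes the cliques of the resulting graph $G(n,p)$ as faces. For $p=1/2$ all flag complexes on these vertices are equally likely. We write
$$L=\log_{1/p}n.$$

The model has been studied mainly when $L$ is bounded, for instance when $p$ is a fixed negative power of $n$. Kahle \cite{K09,K14} showed that for a fixed non-integer $L>1$ the reduced rational homology of $X$ lies in the single degree $\lfloor L\rfloor$, a.a.s.\footnote{Asymptotically almost surely, that is, with probability tending to one as $n\to\infty$.} This is about half of $\dim X$. Malen \cite{Mal} proved that $X$ then collapses to dimension $\lfloor L\rfloor$. Newman \cite{New} sharpened Malen's theorem, and Kogan \cite{Kog} treated multi-parameter models. In these theorems the dimension is fixed. Growing dimension has been considered in the medial regime \cite{FM,BF}, a different model in which the dimension has order $\ln\ln n$.

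Does the concentration in the middle dimension persist when $L\to\infty$? In particular, does it hold for almost all flag complexes? For fixed $p$ the dimension of $X$ is $(2+o(1))L$, see \cite[Chapter 7]{JLR}. A flag complex in which any $2k+2$ vertices have a common neighbour is $k$-connected \cite{Mes,K09}, so $X$ is $(\frac12-o(1))L$-connected. We know of no better earlier bounds on the range of its integral homology. The arguments for collapsibility in fixed dimension use the sparseness of small subgraphs, which fails for constant $p$. The spectral method of \cite{K14} applies only in characteristic zero.

In this paper we close the gap from both sides. Throughout, $p_0\in(0,1)$ is fixed, and $C$ and all implied constants depend only on $p_0$.

\begin{theorem}\label{thmA}
Put $d=n(1-p)$ and $\ell=\log_{1/p}d$. If $d\to\infty$ and $\ell\to\infty$, then a.a.s.\ the complex $X(n,p)$, and each of its induced subcomplexes, collapses to a complex of dimension at most $(1+o(1))\ell$. If $p\le p_0$ and $L\to\infty$, this dimension is at most $L+CL^{5/6}$.
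\end{theorem}

Our second main result concerns the low degrees.

\begin{theorem}\label{thmB}
Let $p\le p_0$ and $L\to\infty$. Then $X(n,p)$ is a.a.s.\ $k$-connected for
$$k=\lfloor L-C(\ln L)^2\rfloor .$$
Moreover, a.a.s.\ the link of every face with $j\le k+1$ vertices has trivial reduced integral homology in all degrees up to $k-j$.
\end{theorem}

Under the assumptions of Theorem \ref{thmB} the complex $X$ has nonzero homology in a degree close to $L$ (Theorem \ref{sphere}), so both leading terms are optimal. Thus almost every flag complex on $n$ vertices has connectivity $(1+o(1))\log_2n$, and all its reduced homology, with any coefficients, lies in degrees $(1+o(1))\log_2n$.

The proof of Theorem \ref{thmA} is based on an idea of Costa, Farber and Kappeler \cite{CFK}, who showed that a Linial--Meshulam 2-complex with $p\ll n^{-1}$ collapses to a graph. Rather than count the obstructions to collapsing, they use vertex links to find in every obstruction a member of a special family of configurations. These configurations have unbounded size and the critical ratio of vertices to faces, and there are so few of them that their expected numbers are dominated by a geometric series. We show that for clique complexes of large dimension this role is played by unions of a few complete bipartite graphs (Theorem \ref{det}).

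Theorem \ref{thmB} needs a different argument. We add the vertices one at a time and show that each of them kills, on average, a definite proportion of the remaining homology.

As an application we determine asymptotically the Castelnuovo--Mumford regularity and the depth of random edge ideals. The case of bounded Krull dimension was studied by Erman and Yang \cite{EY} and by Dochtermann and Newman \cite{DN}.

\vskip 0.4cm
{\bf\noindent Basic Definitions}
\vskip 0.3cm

Let $G$ be a graph with clique complex $X$. For a set $A$ of vertices, $X[A]$ is the subcomplex induced on $A$, and $N(A)$ is the set of vertices adjacent to {\it all} vertices of $A$. Thus $N(A)$ is disjoint from $A$, the set $N(\emptyset)$ contains every vertex, and the link of a face $\tau$ is $X[N(\tau)]$. The numbers of vertices and edges of a graph $\Pi$ are $v(\Pi)$ and $e(\Pi)$.

An {\it elementary collapse} $(\tau,\sigma)$ deletes two faces $\tau\subset\sigma$, where $\sigma$ is the only face properly containing $\tau$.

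Homology has integer coefficients unless stated otherwise. The empty set counts as a face, so $\tH_{-1}(X[A])\ne0$ exactly when $A=\emptyset$. A complex is {\it $k$-acyclic} if $\tH_i=0$ for all $i\le k$.

A {\it $q$-random} subset contains each element independently with probability $q$. We use the Chernoff bound $\P(Z\le\theta\,\E Z)\le\exp(-(1-\theta)^2\,\E Z/2)$ for binomial $Z$ and $0<\theta<1$, see \cite[(2.6)]{JLR}. In asymptotic arguments $n$ is assumed to be large.

\section{Spheres in random clique complexes}

We begin by showing that $X$ is not contractible. As in \cite{K09}, we look for an octahedral sphere one of whose facets is a maximal face of $X$.

\begin{theorem}\label{sphere}
Let $p\le p_0$ and $L\to\infty$, and let $j$ be the least integer with $np^j\le L^{3/4}$, so that $L-O(\ln L)\le j<L+1$. Then a.a.s.\ $\tH_{j-1}(X(n,p))\neq0$, over $\Z$ and over every field.
\end{theorem}

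\begin{proof}
Call a tuple $(x_1,y_1,\dots,x_j,y_j)$ of distinct vertices {\it special} if its non-adjacent pairs are exactly the pairs $x_iy_i$, and no vertex outside it is adjacent to all of $x_1,\dots,x_j$. A special tuple spans a $(j-1)$-sphere, and its facet $\{x_1,\dots,x_j\}$ is a maximal face of $X$. The indicator of this face is a cocycle with value $\pm1$ on the sphere. It is therefore enough to show that the number $Z$ of special tuples is a.a.s.\ positive.

A given tuple is special with probability
$$P=p^{2j(j-1)}(1-p)^j(1-p^j)^{n-2j}.$$
Consider two tuples with $i$ common vertices, $h\le\min(i,j)$ of which are $x$-vertices of both. Put $\gamma=1-p_0$ and $c_i=\min(i/2,j-1)$. The tuples share at most $ic_i$ prescribed edges and at most $i$ prescribed non-edges. Hence the probability that both are special is at most
$$P^2\,p^{-ic_i}\gamma^{-i}\cdot\frac{(1-2p^j+p^{2j-h})^{n-4j}}{(1-p^j)^{2n-4j}}.$$
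The fraction is at most $(1-p^j)^{-4j}\exp(2L^{3/4}p^{j-h})$. The argument of the exponential is $o(1)$ if $i\le j/2$ and is at most $i$ otherwise. So the fraction is at most $(1+o(1))3^i$, uniformly in $i$.

Fix the first tuple and choose the second uniformly at random. An overlap of size $i$ is described by $i$ positions in the second tuple and the vertices of the first tuple which occupy them. Both tuples can be special only if paired positions are occupied by paired vertices. This leaves at most $\binom{2j}{i}(2j)^{\min(i,j)}$ descriptions, each of probability at most $(2/n)^i$. Therefore
$$\frac{\E Z^2}{(\E Z)^2}\le(1+o(1))\sum_{i=0}^{2j}T_i,\qquad
T_i=\binom{2j}{i}(2j)^{\min(i,j)}\left(\frac{6}{\gamma np^{c_i}}\right)^i.$$
Here $T_0=1$. For $1\le i\le 3j/2$ we have $np^{c_i}\ge n^{1/5}$, so $T_i\le(24j^2\gamma^{-1}n^{-1/5})^i$. For $i>3j/2$ we use $np^{c_i}\ge np^{j-1}>L^{3/4}$ and obtain
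$$T_i\le 4^j(2j)^j(6/\gamma)^{2j}L^{-9j/8}=\big(O(L^{-1/8})\big)^j.$$
Since $j=O(\ln n)$ and $j\to\infty$, the sum is $1+o(1)$. Chebyshev's inequality finishes the proof.
\end{proof}

\section{Patterns and deep sets}

In this section we define our family of configurations and show that every obstruction to collapsing contains a member of it with many edges.

\begin{definition}
A block in a graph $G$ is a complete bipartite subgraph, not necessarily induced. A $t$-pattern is a subgraph of $G$ whose edge set is a union of at most $t$ blocks. Isolated vertices are allowed.
\end{definition}

\begin{lemma}\label{first}
Let $d\to\infty$ and $\ell\to\infty$ as in Theorem \ref{thmA}. Let $t\ge1$ and $\epsilon>0$, possibly depending on $n$, satisfy $3^td^{-\epsilon}\to0$. Then a.a.s.\ every $t$-pattern $\Pi$ in $G(n,p)$ satisfies $e(\Pi)\le(1+\epsilon)\ell\, v(\Pi)$.
\end{lemma}

\begin{proof}
We have $\ell(1-p)\ge\ell/2$ if $p\le1/2$, and $\ell(1-p)\ge(\ln d)/2$ if $p\ge1/2$. Hence $\ell(1-p)\to\infty$. A graph violating the inequality has $v>2\ell$ vertices, so its vertex set can be chosen in $\binom nv\le(3n/2\ell)^v\le d^v$ ways. On a given vertex set there are at most $3^{tv}$ unions of at most $t$ blocks. Each violating one is present with probability at most $p^{(1+\epsilon)\ell v}=d^{-(1+\epsilon)v}$. The expected number of violations is thus at most $\sum_{v\ge1}(3^td^{-\epsilon})^v\to0$.
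\end{proof}

Next we describe the obstructions.

\begin{definition}\label{deep}
Every set of vertices is $0$-deep. For $j\ge1$, a set $A$ is $j$-deep if it is nonempty and for every $x\in A$:

(a) some other vertex of $A$ is not adjacent to $x$;

(b) the set $A\cap N(x)$ contains a $(j-1)$-deep set.
\end{definition}

By induction, a $j$-deep set has at least $2j$ vertices and is $i$-deep for all $i\le j$. The next lemma is a version of the collapsing procedure of Malen \cite{Mal}.

\begin{lemma}\label{collapse}
If $j\ge2$ and $A$ contains no $j$-deep set, then $X[A]$ collapses to a complex of dimension at most $j-2$.
\end{lemma}

\begin{proof}
We prove the following for all $j\ge1$, by induction on $|A|$: if $A$ contains no $j$-deep set, then all faces of $X[A]$ with at least $j$ vertices can be removed by elementary collapses $(\tau,\sigma)$ with $|\tau|\ge j-1$. For $j=1$ we allow $\tau=\emptyset$.

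There is nothing to prove for $A=\emptyset$. Otherwise some $x\in A$ violates (a) or (b). If it violates (a), then $X[A]$ is a cone with apex $x$. We collapse the pairs $(\tau,\tau\cup x)$ with $x\notin\tau$ and $|\tau|\ge j-1$, in order of decreasing size.

If $x$ violates (b), then $j\ge2$, and the induction hypothesis with $j-1$ applies to the link $X[A\cap N(x)]$. For each of the resulting collapses $(\tau,\sigma)$ we perform $(\tau\cup x,\sigma\cup x)$ in $X[A]$. This leaves $X[A\setminus x]$ intact. The surviving faces through $x$ have at most $j-1$ vertices, so they contain no face of $X[A\setminus x]$ with $j-1$ or more vertices. Hence the collapses which the induction hypothesis provides for $X[A\setminus x]$ can now be performed as well.
\end{proof}

A $k$-deep set spans at least $k-1$ edges per vertex. In a dense random graph this alone is no contradiction. The following deterministic theorem shows that almost the same ratio is attained by a pattern. The greedy use of blocks in its proof is in the spirit of the weak regularity lemma of Frieze and Kannan \cite{FK}.

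\begin{theorem}\label{det}
Let $a,s$ be positive integers and $h=as$. If every $(a+1)^5$-pattern $\Pi$ in a graph $G$ satisfies $e(\Pi)\le h\,v(\Pi)$, then $G$ has no $(h+6s)$-deep set.
\end{theorem}

\begin{proof}
Put $k=h+6s$. We prove the following statement by downward induction on $r\in\{0,s,2s,\dots,h+s\}$.

\smallskip
$(*_r)$ {\it If $|T|=r$, then every $(k-r)$-deep set $A\subset N(T)$ contains a $(k-r-s)$-deep set with at most $ar$ vertices.}
\smallskip

Since a $(k-s)$-deep set is nonempty, $(*_0)$ implies the theorem.

Fix $T$ with $|T|=r$. For a subgraph $\Pi$ with vertices in $N(T)$ put
$$\Phi(\Pi)=e(\Pi)-(h-r+s)\,v(\Pi).$$
Suppose that $\Pi$ is a pattern with fewer than $(a+1)^5$ blocks. Adding $T$ and the block between $T$ and the vertices of $\Pi$, we get $e(\Pi)+r\,v(\Pi)\le h(v(\Pi)+r)$. Equivalently,
\begin{equation}\label{budget}
\Phi(\Pi)\le hr-s\,v(\Pi).
\end{equation}
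In particular, $\Phi(\Pi)\ge0$ implies $v(\Pi)\le ar$.

If $r=h+s$, the edgeless graph on $N(T)$ has $\Phi=0$. Hence $|N(T)|\le ar$, and $(*_r)$ holds.

Now let $r\le h$ and assume $(*_{r+s})$. An {\it enlargement} of $\Pi$ adds vertices of $N(T)$ and at most $(a+1)^3$ blocks, and increases $\Phi$ by at least $s^2$. Start with the graph with no vertices and perform enlargements as long as possible. After $a^2+1$ of them we would have fewer than $(a+1)^5$ blocks and $\Phi>h^2\ge hr$, contradicting (\ref{budget}). So the process ends earlier. Let $K$ be the vertex set of the final pattern. By (\ref{budget}), $|K|\le ar$.

Put $g=h-r+2s=k-r-4s$. Then $2s\le g\le(a+2)s$ and $\Phi=e-(g-s)v$. Since no enlargement is possible, we have:

\smallskip
(I) {\it There is no set $B'\subset N(T)\setminus K$ with $|B'|\ge s$ such that some $(a+1)^3$-pattern with vertices in $B'\cup K$ has at least $g|B'|$ edges meeting $B'$.}
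\smallskip

We deduce:

\smallskip
(II) {\it If $B\subset N(T)$ is $(g+2s)$-deep and $|B|\le a(a+1)s$, then $|B\cap K|\ge g$.}
\smallskip

Suppose that $|B\cap K|<g$. We build a subgraph $\Gamma$ on $B$, starting with no edges and adding one block at a time, so that every edge meets $B\setminus K$. We stop when there is a nonempty set $B'\subset B\setminus K$ each of whose vertices has at least $2g$ neighbours in $B'\cup K$ in the graph $\Gamma$.

As long as there is no such set, we can delete the vertices of $B\setminus K$ one at a time, always deleting one of current degree less than $2g$. This orders $B\setminus K$ so that each vertex has fewer than $2g$ neighbours in $\Gamma$ which come later or lie in $K$. In particular,
\begin{equation}\label{few}
e(\Gamma)<2g|B|<2(a+1)^3s^2.
\end{equation}
Put $B_0=B$. For $i=1,\dots,s$, let $x_i$ be the first vertex of $B_{i-1}\setminus K$ in this order, and choose a $(g+2s-i)$-deep set $B_i\subset B_{i-1}\cap N(x_i)$. The vertex $x_i$ exists because $|B_{i-1}|\ge2g>|B\cap K|$. The set $B_s$ has at least $2g+2s$ vertices, and each of them lies in $K$ or comes after every $x_i$. Hence the block between $\{x_1,\dots,x_s\}$ and $B_s$ has at least $2s^2$ edges which are not yet in $\Gamma$. We add this block.

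By (\ref{few}), the construction stops after at most $(a+1)^3$ blocks. The resulting set $B'$ satisfies $|B'|\ge2g-|B\cap K|>g\ge s$. The restriction of $\Gamma$ to $B'\cup(B\cap K)$ is an $(a+1)^3$-pattern with at least $g|B'|$ edges meeting $B'$. This contradicts (I) and proves (II).

Finally, let $A_0=A\subset N(T)$ be $(k-r)$-deep. For $i=1,\dots,s$, provided that $A_{i-1}\not\subset K$, choose $y_i\in A_{i-1}\setminus K$ and a $(k-r-i)$-deep set $A_i\subset A_{i-1}\cap N(y_i)$.

Suppose that all $s$ steps can be made, and put $Y=\{y_1,\dots,y_s\}$. Then $A_s\subset N(T\cup Y)$. By $(*_{r+s})$, the set $A_s$ contains a $(g+2s)$-deep set $B$ with $|B|\le a(r+s)\le a(a+1)s$. By (II), the block between $Y$ and $B\cap K$ has at least $g|Y|$ edges, contradicting (I).

Hence $A_i\subset K$ for some $i<s$. This set is $(k-r-s)$-deep and has at most $ar$ vertices, which proves $(*_r)$.
\end{proof}

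\section{Proof of Theorem \ref{thmA}}

\begin{proof}
Put $\omega=\min(\ell,\ln d)$, which tends to infinity, and let
$$a=\lfloor\omega^{1/6}/2\rfloor,\qquad t=(a+1)^5,\qquad \epsilon=1/a,\qquad s=\lceil(1+\epsilon)\ell/a\rceil.$$
Then $t\ln3\le(\ln d)^{5/6}$ and $\epsilon\ln d\ge2(\ln d)^{5/6}$, so $3^td^{-\epsilon}\to0$. By Lemma \ref{first}, a.a.s.\ every $t$-pattern $\Pi$ in $G(n,p)$ has $e(\Pi)\le as\,v(\Pi)$. By Theorem \ref{det}, the graph then has no $(a+6)s$-deep set. Lemma \ref{collapse} shows that every induced subcomplex of $X$ collapses to a complex of dimension less than
$$(a+6)s=\ell+O(\ell/a+a)=\ell+O(\ell\,\omega^{-1/6}).$$
This is the first assertion. If $p\le p_0$ and $L\to\infty$, then $L-O(1)\le\ell\le L$ and $\ln d\ge\ell\ln(1/p_0)$. So $\omega$ has order $L$, and the second assertion follows.
\end{proof}

\section{Homology and induced subcomplexes}

This section contains the deterministic part of the proof of Theorem \ref{thmB}. We first give a condition under which $k$-dimensional homology is generated by cycles with few vertices outside a given set.

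\begin{definition}\label{base}
Let $X$ be a clique complex with vertex set $V$, and let $1\le J\le k+1$. A set $W\subset V$ is a $(k,J)$-base if for every $\tau\subset V\setminus W$:

(a) if $|\tau|\le J$, then $X[W\cup\tau]$ is $(k-1)$-acyclic;

(b) if $J<|\tau|\le k+1$, then $\tH_{k-|\tau|}(X[W\cap N(\tau)])=0$.
\end{definition}

\begin{lemma}\label{generate}
If $W$ is a $(k,J)$-base, then $\tH_k(X)$ is generated by the images of the groups $\tH_k(X[W\cup\tau])$, where $\tau\subset V\setminus W$ and $|\tau|\le J$.
\end{lemma}

\begin{proof}
Let $Y_j\subset X$ consist of the faces with at most $j$ vertices outside $W$. Sorting faces by their part outside $W$, we get for $j\ge1$
$$H_k(Y_j,Y_{j-1})\cong\bigoplus_\tau\tH_{k-j}(X[W\cap N(\tau)]),$$
where $\tau$ runs over the cliques of size $j$ in $V\setminus W$. This group vanishes for $J<j\le k+1$ by (b), and trivially for $j>k+1$. Hence $\tH_k(Y_J)\to\tH_k(X)$ is onto.

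The complex $Y_J$ is the union of the complexes $X_\tau=X[W\cup\tau]$ with $|\tau|\le J$, and $X_\tau\cap X_{\tau'}=X_{\tau\cap\tau'}$. Add them one at a time in order of increasing $|\tau|$. For $\tau\ne\emptyset$, the complex $X_\tau$ meets the union $U$ of its predecessors in $\bigcup_{x\in\tau}X_{\tau\setminus x}$. By (a), the members of this last union and all their intersections are $(k-1)$-acyclic. By the Mayer--Vietoris sequence and induction on the number of members, $U\cap X_\tau$ is $(k-1)$-acyclic too. Therefore $\tH_k(U)\oplus\tH_k(X_\tau)\to\tH_k(U\cup X_\tau)$ is onto at every step, and the lemma follows.
\end{proof}

The next statement is an instance of the standard sampling inequality for submodular functions, which also underlies Shearer's lemma.

\begin{lemma}\label{sample}
Let a finitely generated abelian group $A$ be the sum of subgroups $A_1,\dots,A_M$. Let $\nu$ be the rank or, if $A$ is finite, the binary logarithm of the order. Let $R\subset\{1,\dots,M\}$ be a random set with $\P(i\in R)\ge\pi$ for all $i$. Then $A_R=\sum_{i\in R}A_i$ satisfies $\E\,\nu(A_R)\ge\pi\,\nu(A)$.
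\end{lemma}

\begin{proof}
Put $\nu_i=\nu\big(A_i/(A_i\cap\sum_{j<i}A_j)\big)$, so that $\sum_i\nu_i=\nu(A)$. Restricting the inner sum to $j\in R$ cannot decrease $\nu_i$. Hence $\nu(A_R)\ge\sum_{i\in R}\nu_i$, and we take expectations.
\end{proof}

We also need a bound on torsion going back to Kalai \cite{Kal}. If $X$ has at most $n$ vertices, $k\le n$, and $\tH_k(X)$ is finite, then
\begin{equation}\label{torsion}
\log_2|\tH_k(X)|\le n^{k+2}.
\end{equation}
Indeed, this group lies in the torsion subgroup of the cokernel of $\partial_{k+1}$. The order of that subgroup divides every nonzero minor of $\partial_{k+1}$ of the largest possible size, and by Hadamard's inequality such a minor has absolute value at most $(k+2)^{n^{k+1}/2}$.

\section{Connectivity: proof of Theorem \ref{thmB}}

Killing integral homology by gradual exposure, together with a bound such as (\ref{torsion}), is the approach of Hoffman, Kahle and Paquette \cite{HKP} and of \L uczak and Peled \cite{LP} in the Linial--Meshulam model. Here we expose vertices instead of top-dimensional faces and use induction on the degree. The induction has about $L$ steps, so losing a constant factor in the number of vertices at each step would change the leading term of the result. Condition (b) of Definition \ref{base} avoids this loss by allowing $J$ to be much smaller than $k$.

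Put $\gamma=1-p_0$ and $\alpha=1+\log_{1/p_0}(3/\gamma)$. For $k\ge0$ let $J_k$ be the largest positive integer $J$ with
$$J\big(1+\log_{1/p_0}(3J/\gamma)\big)\le k+\alpha.$$
The sequence $J_k$ is nondecreasing, $1\le J_k\le k+1$, and $1/J_k=O(\ln(k+2)/(k+2))$. Since $p\le p_0$,
\begin{equation}\label{rate}
\left(\frac{\gamma p}{3J_k}\right)^{J_k}\ge p^{k+\alpha}.
\end{equation}
Define
$$\Lambda=(\ln n)^4,\qquad m_{-1}=\Lambda^2p^{-\alpha},\qquad m_k=p^{-1-1/J_k}\,m_{k-1}\quad(k\ge0).$$
Note that $L=O(\ln n)$. Also $\log_{1/p}\Lambda=O(\ln L)$, because $\ln n=L\ln(1/p)$. Summing the bounds on $1/J_i$ we obtain
\begin{equation}\label{size}
\log_{1/p}(4m_k)\le k+C(\ln L)^2\qquad(0\le k\le L).
\end{equation}

\begin{theorem}\label{acyclic}
Let $p\le p_0$ and let $n$ be large. If $0\le k\le L$ and $m_k\le m\le n$, then $X(m,p)$ is $k$-acyclic with probability at least $1-\exp(-\Lambda/2)$.
\end{theorem}

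\begin{proof}
Let $\eta_i$ be the maximum of $\P(\tH_i(X(m,p))\ne0)$ over the integers $m$ with $m_i\le m\le n$. Then $\eta_{-1}=0$. Put
$$\xi_k=\exp(-\Lambda)+\sum_{i<k}\eta_i.$$
We show that, whenever $0\le k\le L$ and $m_k\le n$,
\begin{equation}\label{rec}
\eta_k\le7n^{k+2}\xi_k.
\end{equation}
This gives $\xi_{k+1}\le n^{k+3}\xi_k$. Hence $\xi_{k+1}\le n^{(L+3)^2}\exp(-\Lambda)\le\exp(-\Lambda/2)$, which implies the theorem.

Fix $k$ and $m$ with $m_k\le m\le n$, and put
$$J=J_k,\qquad\theta=p^{1/(3J)},\qquad\pi=p^{k+\alpha},\qquad u=\lceil2\Lambda/\pi\rceil.$$
Bernoulli's inequality gives $1-\theta\ge\gamma/(3J)\ge\gamma/(3L+3)$. Since the $J_i$ are nondecreasing,
\begin{equation}\label{down}
m_{k-j}\le(p\theta^3)^jm_k\qquad(1\le j\le k+1).
\end{equation}
As $m_k\ge\Lambda^2/\pi$, we also have $2u+k+1\le7m_k/\Lambda\le(1-\theta)m_k$.

Let $X_t$ be the subcomplex of $X(m,p)$ induced on $\{1,\dots,t\}$, and let $S_t\subset\{1,\dots,t\}$ be the set of earlier neighbours of the vertex $t+1$. We consider the times $m-2u\le t<m$. For these, $t-k-1\ge\theta m_k$.

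\smallskip
{\it Step 1: a random set is a base.} Let $W$ be a $\theta p$-random subset of $\{1,\dots,t\}$, independent of $X_t$. By (\ref{down}),
$$\E|W|\ge\theta^2p\,m_k\ge m_{k-1}/\theta.$$
For a fixed set $\tau\subset\{1,\dots,t\}$ of size $j$, where $J<j\le k+1$, the size of $W\cap N(\tau)$ is binomial with mean
$$(t-j)\theta p^{j+1}\ge\theta^{3J+2}p^jm_k\ge\theta^{3j-1}p^jm_k\ge m_{k-j}/\theta.$$
Here we used $p=\theta^{3J}$. A binomial variable with mean at least $m_i/\theta$ is smaller than $m_i$ with probability at most $\exp(-(1-\theta)^2\Lambda^2/2)\le\exp(-\Lambda)$.

Given $W$, the complex $X_t[W\cup\tau]$ is a random clique complex with parameter $p$. The same holds for $X_t[W\cap N(\tau)]$, given $W$ and the edges meeting $\tau$. So each fixed $\tau$ violates Definition \ref{base} with probability at most $\xi_k$. There are at most $n^{k+1}+1$ sets $\tau$ to consider.

Call $X_t$ {\it good} if, conditionally on $X_t$, the set $W$ is a $(k,J)$-base with probability at least $1/2$. By Markov's inequality, $X_t$ fails to be good with probability at most $2(n^{k+1}+1)\xi_k$. Since $\E|S_t|\ge\E|W|$, the argument above also gives $\P(\tH_{k-1}(X_t[S_t])\ne0)\le\xi_k$.

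For $m-2u\le t\le m$, let $\mathcal E_t$ be the event that $X_{t'}$ is good and $\tH_{k-1}(X_{t'}[S_{t'}])=0$ for all $t'$ with $m-2u\le t'<t$. This event is determined by $X_t$, and
\begin{equation}\label{bad}
1-\P(\mathcal E_m)\le n(2n^{k+1}+3)\xi_k\le5n^{k+2}\xi_k.
\end{equation}

\smallskip
{\it Step 2: adding one vertex.} Let $I_t\subset\tH_k(X_t)$ be the image of $\tH_k(X_t[S_t])$. The complex $X_{t+1}$ is $X_t$ with a cone attached over $X_t[S_t]$. Hence on $\mathcal E_{t+1}$ we have
\begin{equation}\label{quot}
\tH_k(X_{t+1})\cong\tH_k(X_t)/I_t.
\end{equation}

Condition on a good complex $X_t$. The set $S_t$ is $p$-random. We generate it by first choosing a $\theta p$-random set $W$ and then adding each remaining vertex independently with probability
$$\frac{p-\theta p}{1-\theta p}\ge\frac{\gamma p}{3J}.$$
With probability at least $1/2$ the set $W$ is a $(k,J)$-base. Given such a $W$, each $\tau$ with $|\tau|\le J$ lies in $S_t$ with probability at least $\pi$, by (\ref{rate}). When it does, $I_t$ contains the image of $\tH_k(X_t[W\cup\tau])$. Lemmas \ref{generate} and \ref{sample} now give
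\begin{equation}\label{drift}
\E\big(\nu(I_t)\mid X_t\big)\ge\frac\pi2\,\nu(\tH_k(X_t)),
\end{equation}
where $\nu$ is the rank or, if $\tH_k(X_t)$ is finite, the binary logarithm of the order.

\smallskip
{\it Step 3: killing the rank and then the torsion.} Let $Z_t$ be the rank of $\tH_k(X_t)$ on $\mathcal E_t$, and zero elsewhere. By (\ref{quot}) and (\ref{drift}), $\E Z_{t+1}\le(1-\pi/2)\E Z_t$. Since $Z_{m-2u}\le n^{k+1}$ and $(1-\pi/2)^u\le\exp(-\Lambda)$,
$$\P(Z_{m-u}\ge1)\le n^{k+1}\exp(-\Lambda).$$

For $t\ge m-u$ let $Z'_t=\log_2|\tH_k(X_t)|$ on the event $\mathcal E_t\cap\{Z_{m-u}=0\}$, and $Z'_t=0$ elsewhere. On this event the group is finite, by (\ref{quot}). The same argument, starting from (\ref{torsion}), gives
$$\P(Z'_m\ge1)\le n^{k+2}\exp(-\Lambda).$$
If $\mathcal E_m$ holds, $Z_{m-u}=0$ and $Z'_m<1$, then $\tH_k(X_m)=0$. Together with (\ref{bad}), this proves (\ref{rec}).
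\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $C$ from (\ref{size}), so that $k=\lfloor L-C(\ln L)^2\rfloor$ satisfies $n\ge4m_k$. By Theorem \ref{acyclic}, $X$ is a.a.s.\ $k$-acyclic.

Let $\tau$ be a fixed set of $j$ vertices, $1\le j\le k+1$. The size of $N(\tau)$ is binomial with mean $(n-j)p^j\ge2m_{k-j}$, so it is at least $m_{k-j}$ with probability at least $1-\exp(-\Lambda)$. Given $N(\tau)$, the complex $X[N(\tau)]$ is a random clique complex. It therefore fails to be $(k-j)$-acyclic with probability at most $2\exp(-\Lambda/2)$. Summing over the at most $n^{k+1}$ sets $\tau$ proves the assertion about links.

Finally, $np^4=n^{1-o(1)}$, so a.a.s.\ any four vertices have a common neighbour. Every edge path of length three then lies in the star of a vertex, and is homotopic relative to its ends to a path of length two. Hence every loop is homotopic to one of length at most three, which lies in a face. So $X$ is simply connected, and it is $k$-connected by the Hurewicz theorem.
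\end{proof}

\section{Remarks concerning edge ideals}

Let $\Gamma$ be a graph on $n$ vertices and let $\F$ be a field. Denote by $R_\Gamma$ the quotient of $\F[x_1,\dots,x_n]$ by the {\it edge ideal}, generated by the monomials $x_ix_j$ with $ij$ an edge of $\Gamma$. This is the Stanley--Reisner ring of the clique complex $X$ of the complement of $\Gamma$. Hochster's formulas \cite[Theorems 5.3.8 and 5.5.1]{BH} give
\begin{align*}
\operatorname{reg}R_\Gamma&=\max\{\,i+1:\ \tH_i(X[A];\F)\ne0\text{ for some set }A\,\},\\
\operatorname{depth}R_\Gamma&=\min\{\,|\tau|+i+1:\ \tau\in X,\ \tH_i(X[N(\tau)];\F)\ne0\,\}.
\end{align*}

\begin{corollary}
Let $\Gamma=G(n,q)$, where $nq\to\infty$ and $1-q=n^{-o(1)}$. Then a.a.s., simultaneously over all fields,
$$\operatorname{reg}R_\Gamma=(1+o(1))\,\frac{\ln(nq)}{-\ln(1-q)}.$$
If in addition $q\ge1-p_0$, then with $L=\log_{1/(1-q)}n$ we have a.a.s., over all fields,
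$$L-C(\ln L)^2\le\operatorname{depth}R_\Gamma<L+1.$$
In particular, for almost all graphs both invariants equal $(1+o(1))\log_2n$.
\end{corollary}

\begin{proof}
Here $X=X(n,p)$ with $p=1-q$, and the assumptions give $d\to\infty$ and $\ell\to\infty$. The upper bound on the regularity follows from Theorem \ref{thmA}.

For $q>0.99$ the lower bound follows from Theorem \ref{sphere}. For $q\le0.99$ and $nq\to\infty$, Cooley, Dragani\'c, Kang and Sudakov \cite{CDKS} proved that $G(n,q)$ a.a.s.\ has an induced matching with $(1+o(1))\log_{1/(1-q)}(nq)$ edges. An induced matching with $j$ edges spans a $(j-1)$-sphere in $X$, so the regularity is at least $j$.

With $k$ as in Theorem \ref{thmB}, that theorem shows that the depth is at least $k+2$. The upper bound on the depth follows from Theorem \ref{sphere} on taking $\tau=\emptyset$.
\end{proof}

\begin{remark}{\rm
We do not claim that the error terms $L^{5/6}$ and $(\ln L)^2$ are optimal. Also, Theorem \ref{thmB} assumes that $p$ is bounded away from $1$, while Theorem \ref{thmA} does not. For $d\to\infty$ with $d=o(n)$, Theorem \ref{thmA} shows that the independence complex of $G(n,d/n)$ collapses to dimension at most $(1+o(1))\,n\ln d/d$. We do not know whether its connectivity has the same asymptotics.}
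\end{remark}

\begin{thebibliography}{99}

\bibitem{BF} J. A. Barmak and M. Farber, {\it Topology of medial regime random simplicial complexes}, arXiv:2608.07969.

\bibitem{BH} W. Bruns and J. Herzog, {\it Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CDKS} O. Cooley, N. Dragani\'c, M. Kang and B. Sudakov, {\it Large induced matchings in random graphs}, SIAM J. Discrete Math. 35 (2021).

\bibitem{CFK} A. Costa, M. Farber and T. Kappeler, {\it Topology of random 2-complexes}, arXiv preprint, June 2010.

\bibitem{DN} A. Dochtermann and A. Newman, {\it Random subcomplexes and Betti numbers of random edge ideals}, Int. Math. Res. Not. (2023).

\bibitem{EY} D. Erman and J. Yang, {\it Random flag complexes and asymptotic syzygies}, Algebra Number Theory 12 (2018).

\bibitem{FM} M. Farber and L. Mead, {\it Random simplicial complexes in the medial regime}, Topology Appl. 272 (2020).

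\bibitem{FK} A. Frieze and R. Kannan, {\it Quick approximation to matrices and applications}, Combinatorica 19 (1999).

\bibitem{HKP} C. Hoffman, M. Kahle and E. Paquette, {\it The threshold for integer homology in random $d$-complexes}, arXiv:1308.6232.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, {\it Random Graphs}, Wiley, 2000.

\bibitem{K09} M. Kahle, {\it Topology of random clique complexes}, Discrete Math. 309 (2009); arXiv:math/0605536.

\bibitem{K14} M. Kahle, {\it Sharp vanishing thresholds for cohomology of random flag complexes}, Ann. of Math. 179 (2014); arXiv:1207.0149.

\bibitem{Kal} G. Kalai, {\it Enumeration of $\mathbf Q$-acyclic simplicial complexes}, Israel J. Math. 45 (1983).

\bibitem{Kog} J. V. Kogan, {\it Collapsibility in multiparametric models of random simplicial complexes}, arXiv:2606.15276.

\bibitem{LP} T. \L uczak and Y. Peled, {\it Integral homology of random simplicial complexes}, arXiv:1607.06985.

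\bibitem{Mal} G. Malen, {\it Collapsibility of random clique complexes}, arXiv:1903.05055.

\bibitem{Mes} R. Meshulam, {\it The clique complex and hypergraph matching}, Combinatorica 21 (2001).

\bibitem{New} A. Newman, {\it One-sided sharp thresholds for homology of random flag complexes}, arXiv:2108.04299.

\end{thebibliography}

\end{document}
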